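\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sgn}{\operatorname{sgn}}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\begin{document}

\title[Hermite and Laguerre series with arbitrary weights]{Mean convergence of Hermite and Laguerre series with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all weights $w$ for which Hermite series, or Laguerre series of any type $\alpha>-1$, converge in $L^p(w)$. The weight must belong to $A_p$, and its growth exponents around each point $c$, between the scales $|c|^{-1/3}$ and $|c|$, must lie strictly between $p/4$ and $3p/4$. One further condition appears at the origin when $\alpha<-1/2$. We deduce this from a characterization of all Banach function spaces on which the partial sums are uniformly bounded.
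\end{abstract}

\maketitle

\section{Introduction}

This paper solves the one-weight problem for the mean convergence of Hermite and Laguerre series. For trigonometric series the answer is the theorem of Hunt, Muckenhoupt and Wheeden \cite{HMW}: convergence in $L^p(w)$ is equivalent to $w\in A_p$. For Hermite and Laguerre series, as far as we know, necessary and sufficient conditions have been available only for weights of power type, even when $p=2$.

We treat both systems together. In the \emph{Hermite case} we put $\Omega=\R$, $\lambda_n=\sqrt{2n+1}$ and
$$
u_n(x)=h_n(x)=(\sqrt\pi\,2^nn!)^{-1/2}e^{-x^2/2}H_n(x).
$$
In the \emph{Laguerre case} we fix $\alpha>-1$ and put $\beta=\alpha+\frac12$, $\Omega=(0,\infty)$, $\lambda_n=\sqrt{4n+2\alpha+2}$ and
$$
u_n(x)=\varphi_n^\alpha(x)=\Big(\frac{2\,n!}{\Gamma(n+\alpha+1)}\Big)^{1/2}x^{\beta}e^{-x^2/2}L_n^\alpha(x^2).
$$
In each case $\{u_n\}_{n\ge0}$ is an orthonormal basis of $L^2(\Omega)$, with partial sum operators
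$$
S_nf=\sum_{k=0}^nu_k\int_\Omega f(y)u_k(y)\,dy .
$$

A weight is a measurable function with $0<w<\infty$ a.e. We write $w(I)=\int_Iw$, $\sigma=w^{1-p'}$ and $B(c,r)=(c-r,c+r)$. As usual, $w\in A_p(\Omega)$ means that $w(I)^{1/p}\sigma(I)^{1/p'}\le C|I|$ for all bounded intervals $I\subset\Omega$.

\begin{theorem}\label{weights}
Let $1<p<\infty$ and let $w$ be a weight on $\Omega$. The following are equivalent.

(a) For every $f\in L^p(w)$ the sums $S_nf$ are defined and converge to $f$ in $L^p(w)$.

(b) The operators $S_n$ are uniformly bounded on $L^p(w)$.

(c) $w\in A_p(\Omega)$, and there are $C,\varepsilon>0$ such that
\begin{equation}\label{index}
\frac1C\Big(\frac sr\Big)^{\frac{3p}4-\varepsilon}\le\frac{w(B(c,s))}{w(B(c,r))}\le C\Big(\frac sr\Big)^{\frac p4+\varepsilon}
\end{equation}
whenever $c\in\Omega$, $|c|\ge2$ and $|c|^{-1/3}\le s\le r\le|c|/2$. In the Laguerre case with $\alpha<-\frac12$, in addition,
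\begin{equation}\label{origin}
\sup_{0<r\le1}r^{-2\beta-1}\Big(\int_0^rx^{\beta p}w\,dx\Big)^{1/p}\Big(\int_0^rx^{\beta p'}\sigma\,dx\Big)^{1/p'}<\infty .
\end{equation}
\end{theorem}

For $w=1$, condition \eqref{index} is the classical restriction $\frac43<p<4$. It does not follow from $A_p$, even for $p=2$. Examples are given at the end of the paper.

Theorem \ref{weights} is a special case of a result on function spaces. By a \emph{Banach function space} we mean a nonzero Banach space $X$ of complex measurable functions on $\Omega$ with two properties:
\begin{itemize}
\item if $|g|\le|f|$, then $\|g\|_X\le\|f\|_X$;
\item if $0\le f_m\uparrow f$, then $\|f_m\|_X\uparrow\|f\|_X$ (the Fatou property).
\end{itemize}
Here $\|f\|_X=\infty$ when $f\notin X$. For an operator $T$ bounded on $L^2(\Omega)$ we put
$$
\|T\|_X=\sup\{\|Tf\|_X:\ f\in L^2(\Omega),\ \|f\|_X\le1\}.
$$
Three kinds of operators enter the characterization. The first is the Hilbert transform
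$$
Hf(x)=\frac1\pi\,\mathrm{p.v.}\int_\Omega\frac{f(y)}{x-y}\,dy,\qquad x\in\Omega .
$$
The second is a family of Hardy type operators. For $c\in\Omega$ with $|c|\ge2$, set $\delta_c=|c|^{-1/3}$, $\rho_c(x)=|x-c|+\delta_c$, $B_c=B(c,|c|/2)$ and
$$
Q_cf(x)=\chi_{B_c}(x)\int_{B_c}\Phi_{1/4}(\rho_c(x),\rho_c(y))f(y)\,dy,
$$
where $\Phi_\theta(s,t)=\max(s,t)^{\theta-1}\min(s,t)^{-\theta}$. The third, needed only in the Laguerre case, is the family of rank one operators
$$
R_rf(x)=r^{-2\beta-1}x^\beta\chi_{(0,r)}(x)\int_0^ry^\beta f(y)\,dy .
$$

\begin{theorem}\label{main}
Let $X$ be a Banach function space on $\Omega$. Then $\sup_n\|S_n\|_X<\infty$ if and only if the following conditions hold.

{\rm(H)} $\|H\|_X<\infty$.

{\rm(Q)} $\sup\{\|Q_c\|_X:\ c\in\Omega,\ |c|\ge2\}<\infty$.

{\rm(R)} In the Laguerre case with $\alpha<-\frac12$, $\sup_{0<r\le1}\|R_r\|_X<\infty$.
\end{theorem}

Pollard \cite{Po} showed that Hermite and Laguerre polynomial series converge in $L^p$ of the orthogonality measure only for $p=2$. Askey and Wainger \cite{AW} found the range $\frac43<p<4$ for the corresponding orthonormal functions. Muckenhoupt proved that no single weight enlarges this range \cite{M1}, and he studied pairs of weights of power type \cite{M2}. Jha and Lubinsky \cite{JL} extended that work to Freud expansions, again with power weights; see the survey \cite{Lu}.

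The $A_p$ theory has been used to obtain sufficient conditions for other systems, for instance in \cite{GPRV} and, in the presence of turning points, in \cite{BJS}. More recently, Musil and Spektor \cite{MS} characterized the convergence of slowly truncated Hermite sums in rearrangement invariant spaces. Sharma, Sikora and Thangavelu \cite{SST} settled the Bochner--Riesz summability of Laguerre expansions for power measures. The theorems above concern the untruncated sums and assume no regularity of the weight and no rearrangement invariance. We do not address the two-weight problem.

As in \cite{Po,AW}, we start from the Christoffel--Darboux formula. We write the Laguerre kernel as a kernel of Hermite form plus a remainder controlled by Hardy type operators. This type of comparison was used for Riesz transforms in \cite{BFRS}. Sufficiency then follows by Stein's way of commuting a weight with a singular integral \cite{St}. Condition (H) is obtained by a high frequency limit, in the spirit of \cite{KST}.

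The main step is the necessity of (Q), where a positive operator acting on many scales has to be extracted from an oscillating kernel. We split the kernel into dyadic blocks around the turning point and isolate a band of block diagonals by Fej\'er means (compare \cite{dL}). Squaring the resulting positive operator gives a strict gain in the exponent. The shift operators that appear play the role of the dilations in Boyd's theory of indices \cite{Bo}.

Other normalizations are covered by a change of variables. For example, consider the standard Laguerre functions $\mathcal L_n^\alpha$, given by $\varphi_n^\alpha(x)=\sqrt{2x}\,\mathcal L_n^\alpha(x^2)$. Their expansions converge in $L^p(U)$ exactly when $w(x)=x^{1-p/2}U(x^2)$ satisfies (c).

Section 2 contains estimates for $u_n$ and the lemmas on Banach function spaces. Both theorems are proved in Section 3, which ends with some applications.

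We write $A\lesssim B$ if $A\le CB$, and $A\approx B$ if $A\lesssim B\lesssim A$. Constants may depend on $\alpha$ and $X$, but not on $n$, $c$ or the intervals considered. Integral operators are identified with their kernels, and inequalities between them are pointwise inequalities between kernels. Thus $|T|\le T_1$ implies $\|T\|_X\le\|T_1\|_X$. The transpose of $T$ is $T^t$, and $g\otimes h$ is the operator with kernel $g(x)h(y)$.

\section{Preliminaries}

We abbreviate $u=u_n$ and $\lambda=\lambda_n$. The classical formulas used here can be found in \cite[Chapter V]{Sz}. We have $u''+qu=0$, where
$$
q(x)=\lambda^2-x^2\quad\text{(Hermite)},\qquad q(x)=\lambda^2-x^2-\frac{\alpha^2-1/4}{x^2}\quad\text{(Laguerre)}.
$$
On $(0,\infty)$ the two systems are related by
\begin{equation}\label{HL}
h_{2m}=\pm2^{-1/2}\varphi_m^{-1/2},\qquad h_{2m+1}=\pm2^{-1/2}\varphi_m^{1/2},
\end{equation}
with the same value of $\lambda$ on both sides.

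For $n\ge1$ let
$$
D_n=\tfrac12(S_n+S_{n-1})=S_n-\tfrac12\,u\otimes u .
$$
Insert the identities
\begin{align*}
\sqrt{2(n+1)}\,h_{n+1}&=xh_n-h_n',\\
2\sqrt{(n+1)(n+\alpha+1)}\,\varphi_{n+1}^\alpha&=x(\varphi_n^\alpha)'+(2n+\alpha+\tfrac32-x^2)\varphi_n^\alpha
\end{align*}
in the Christoffel--Darboux formulas. The result is
\begin{equation}\label{CD}
D_n(x,y)=\gamma\,\frac{u(x)u'(y)-u'(x)u(y)}{x-y}-\gamma\eta\,\frac{u(x)u'(y)+u'(x)u(y)}{x+y},
\end{equation}
where $(\gamma,\eta)=(\frac12,0)$ in the Hermite case and $(\gamma,\eta)=(\frac14,1)$ in the Laguerre case. In the Laguerre case this is the same as
\begin{equation}\label{CDL}
D_n(x,y)=\frac{y\,u(x)u'(y)-x\,u'(x)u(y)}{2(x^2-y^2)} .
\end{equation}

To describe the size of $u$ we use
$$
\delta=\lambda^{-1/3},\qquad\rho(x)=\big||x|-\lambda\big|+\delta,\qquad\kappa=(\lambda\rho)^{1/2},
$$
$$
\tau=\min(\rho,\lambda/2),\qquad\omega=(\lambda/\tau)^{1/4}\ge1 .
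$$
Put $\Omega_n=\R$ in the Hermite case and $\Omega_n=[1/\lambda,\infty)$ in the Laguerre case. Estimates of the following kind are classical \cite{AW,M2}. We include a proof because we need lower bounds as well.

\begin{lemma}\label{size}
(i) In the Laguerre case there is $a_0\in(0,1]$ such that, for all $n\ge0$,
\begin{align*}
|u(x)|+|xu'(x)|&\lesssim\lambda^{\beta-1/2}x^\beta,&&0<x\le2/\lambda,\\
u(x)&\gtrsim\lambda^{\beta-1/2}x^\beta,&&0<x\le a_0/\lambda .
\end{align*}
In both cases there are $b\ge2$ and $n_0$ such that the following hold for $n\ge n_0$.

(ii) $\kappa u^2+\kappa^{-1}u'^2\approx1$ on $\Omega_n\cap[-\lambda,\lambda]$.

(iii) On $\Omega_n$,
$$
|u(x)|\lesssim\frac{\lambda^{1/2}\omega(x)}{\lambda+|x|},\qquad|u'(x)|\lesssim\frac{\lambda^{1/2}}{\omega(x)} .
$$

(iv) If $I\subset[\lambda/4,\lambda]$ is an interval on which $\rho\approx|I|$, then $\int_I|u|\gtrsim\lambda^{-1/4}|I|^{3/4}$. If also $I\subset[\lambda/4,\lambda-b\delta]$, then $\int_I|u'|\gtrsim\lambda^{1/4}|I|^{5/4}$.
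\end{lemma}

\begin{proof}
We first treat the Laguerre case.

(i) Write $u=d_nx^\beta F$ with $F(0)=1$. Then
$$
d_n=\frac1{\Gamma(\alpha+1)}\Big(\frac{2\Gamma(n+\alpha+1)}{n!}\Big)^{1/2}\approx\lambda^{\beta-1/2}.
$$
Since $2\beta>-1$, the differential equation gives
$$
F'(x)=-x^{-2\beta}\int_0^xs^{2\beta}(\lambda^2-s^2)F(s)\,ds .
$$
By Gronwall's inequality, $|F|\lesssim1$ and $|F'|\lesssim\lambda^2x$ on $[0,2/\lambda]$. This proves (i).

(ii) Gronwall's inequality also gives the following fact.
\begin{quote}
$(*)$ If $|q|\lesssim\kappa_0^2$ on an interval of length $\lesssim1/\kappa_0$, then the values of $\kappa_0u^2+\kappa_0^{-1}u'^2$ on that interval are comparable.
\end{quote}
For $b$ and then $n$ large, $q\approx\kappa^2$ on $[b/\lambda,\lambda-b\delta]$, with constants independent of $b$. On this interval put
$$
g=\frac{q'}{2q^{3/2}},\qquad\mathcal E_0=q^{1/2}u^2+q^{-1/2}u'^2,\qquad\mathcal E=\mathcal E_0+g\,uu' .
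$$
Differentiation gives $\mathcal E'=g'uu'$. On $[b/\lambda,\lambda/2]$ we have
$$
|g|\lesssim\lambda^{-2}+b^{-3},\qquad|g'|\lesssim\lambda^{-3}(1+x^{-4})+\lambda^{-5}(x+x^{-3})^2 .
$$
On $[\lambda/2,\lambda-b\delta]$ we have
$$
|g|\lesssim(\delta/\rho)^{3/2}\le b^{-3/2},\qquad|g'|\lesssim\delta^{3/2}\rho^{-5/2}.
$$
Hence, for $b$ and $n$ large, $|g|\le1$ and $\int|g'|\lesssim1$. Since $|uu'|\le\mathcal E_0/2$, we get $\mathcal E\approx\mathcal E_0$ and $|\mathcal E'|\le|g'|\mathcal E$. So all values of $\mathcal E_0$ on $[b/\lambda,\lambda-b\delta]$ are comparable.

By (i), $\lambda u^2+\lambda^{-1}u'^2\approx1$ at $a_0/\lambda$. Apply $(*)$ on $[a_0/\lambda,b/\lambda]$ with $\kappa_0=\lambda$, and on $[\lambda-b\delta,\lambda+b\delta]$ with $\kappa_0=1/\delta$. This gives (ii), in fact on $[1/\lambda,\lambda+b\delta]$.

(iii) For $x\le\lambda$ the bounds follow from (ii), because $\tau\approx\rho$ there. For $x\ge x_1=\lambda+b\delta$ we have
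$$
\delta^{-2}\le-q\lesssim\delta^{-2}(\rho/\delta)^2,
$$
and $u,u'\to0$ at infinity. The maximum principle gives $|u(x)|\le|u(x_1)|e^{-(x-x_1)/\delta}$, and also $|u'(x)|\le\int_x^\infty|qu|$. Therefore
$$
|u|\lesssim\delta^{1/2}e^{-\rho/\delta},\qquad|u'|\lesssim\delta^{-1/2}\qquad\text{on }[\lambda,\infty).
$$
This implies (iii), since on that half-line $\lambda^{1/2}\omega/(\lambda+x)\gtrsim\delta^{1/2}(\delta/\rho)^{5/4}$ and $\lambda^{1/2}/\omega\ge\delta^{-1/2}$.

(iv) On $I$ we have $\kappa\approx\kappa_0=(\lambda|I|)^{1/2}$, and $\kappa_0|I|\gtrsim1$. Divide $I$ into intervals $I'$ of length $\approx1/\kappa_0$. As $|u''|\lesssim\kappa_0^2|u|$, Taylor's formula gives $\sup_{I'}|u'|\lesssim\kappa_0\sup_{I'}|u|$. By (ii),
$$
\sup_{I'}|u|\gtrsim\kappa_0^{-1/2}.
$$
If $I\subset[\lambda/4,\lambda-b\delta]$, then $|u''|\approx\kappa_0^2|u|$ on $I$. The mean value theorem provides a point of $I'$ at which $\kappa_0|u|\lesssim\sup_{I'}|u'|$. By (ii) at that point,
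$$
\sup_{I'}|u'|\gtrsim\kappa_0^{1/2}.
$$
Because $|u'|\lesssim\kappa_0^{1/2}$ and $|u''|\lesssim\kappa_0^{3/2}$, each of these lower bounds persists on a fixed proportion of $I'$. Summing over $I'$ gives (iv).

The Hermite case follows from \eqref{HL} and parity. There $q$ has no singular term, so $(*)$ extends (ii), and hence (iii), to $|x|\le1/\lambda$.
\end{proof}

We turn to operators on a Banach function space $X$. Given disjoint bounded intervals $I_0,\dots,I_N$ in $\Omega$, write
$$
T^{(k)}=\sum_{j-i=k}\chi_{I_i}T\chi_{I_j},\qquad E=\sum_j|I_j|^{-1}\chi_{I_j}\otimes\chi_{I_j}.
$$

\begin{lemma}\label{fejer}
(i) For all integers $m$ and $K\ge1$,
$$
\Big\|\sum_{|k-m|<K}\Big(1-\frac{|k-m|}K\Big)T^{(k)}\Big\|_X\le\|T\|_X .
$$
In particular, $\|T^{(m)}\|_X\le\|T\|_X$.

(ii) $\|E\|_X\le C(\|H\|_X+\|H\|_X^2)$, with an absolute constant $C$.
\end{lemma}

\begin{proof}
(i) Multiplication by $U_t=\sum_je^{ijt}\chi_{I_j}$ is a contraction of $X$, and $U_{-t}TU_t=\sum_ke^{ikt}T^{(k)}$. Integrate this identity against $e^{-imt}$ times the Fej\'er kernel.

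(ii) Let $I_j^-$ and $I_j^+$ be the left and right halves of $I_j$, and let $P=\sum_j\chi_{I_j^+}H\chi_{I_j^-}$. By (i), $P$ and $P^t$ have norm at most $\|H\|_X$. The kernel of $P$ is nonnegative, and it is at least $(\pi|I_j|)^{-1}$ on $I_j^+\times I_j^-$. Hence $E\lesssim P+P^t+PP^t+P^tP$.
\end{proof}

Let $J\subset\Omega$ be a bounded interval, $c$ one of its endpoints, and $0<d\le|J|$. Take the least $N\ge0$ with $(2^{N+1}-1)d\ge|J|$, and put $d'=|J|/(2^{N+1}-1)$, so that $d/3<d'\le d$. The \emph{chain of} $(J,c,d)$ is the partition of $J$ into the intervals
$$
I_j=\{x\in J:\ (2^j-1)d'\le|x-c|<(2^{j+1}-1)d'\},\qquad0\le j\le N .
$$
We have $|I_j|=2^jd'$, and $|x-c|+d\approx|I_j|$ on $I_j$. The \emph{shifts} of the chain are
$$
V_k=\sum_{j=k}^N|I_j|^{-1}\chi_{I_{j-k}}\otimes\chi_{I_j},\qquad k\ge0,
$$
with $V_k=0$ for $k>N$. They satisfy $V_0=E$ and $V_kV_l=V_{k+l}$. On $J\times J$,
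\begin{equation}\label{shifts}
\Phi_\theta(|x-c|+d,\,|y-c|+d)\approx\sum_{k\ge0}2^{\theta k}(V_k+V_k^t)(x,y).
\end{equation}

The next lemma converts a lower bound for block averages into a strict index estimate.

\begin{lemma}\label{gain}
Let $\theta\ge0$, $a>0$ and $k_0\ge1$. Suppose that $H$, $T$ and $T^t$ have norm at most $M$ on $X$, and that for a given chain
\begin{equation}\label{lower}
\int_{I_i}T\chi_{I_j}\,dx\ge a\,2^{\theta(j-i)}|I_i|\qquad\text{whenever }j-i\ge k_0 .
\end{equation}
Then $\|V_k\|_X+\|V_k^t\|_X\le C2^{-(\theta+\varepsilon)k}$ for all $k\ge0$, where $C,\varepsilon>0$ depend only on $\theta$, $a$, $k_0$ and $M$.
\end{lemma}

\begin{proof}
By \eqref{lower}, $(ETE)^{(k)}\ge a2^{\theta k}V_k$ for $k\ge k_0$. For $K\ge k_0$ put
$$
b_k=\Big(1-\frac{|k-2K|}K\Big)_+,\qquad W=\sum_kb_k2^{\theta k}V_k .
$$
Lemma \ref{fejer} gives $\|W\|_X\le C_1$, with $C_1$ independent of $K$. All the kernels involved are nonnegative, so
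$$
W^2\ge\Big(\sum_kb_kb_{4K-k}\Big)2^{4\theta K}V_{4K}\ge\frac K2\,2^{4\theta K}V_{4K}.
$$
Fix $K\ge\max(k_0,4C_1^2)$. Then $\|V_{4K}\|_X\le\frac12\,2^{-4\theta K}$.

The operator $V_0=E$ is bounded by Lemma \ref{fejer}. So is $V_1$, because the kernel of $H^{(1)}$ has constant sign and modulus at least $V_1/(2\pi)$. Writing $k=4Km+l$ with $0\le l<4K$, and using $V_k=V_{4K}^mV_l$, we obtain the estimate for $V_k$ with $\varepsilon=1/(4K)$. The same argument, applied to $T^t$ and the diagonals of index $-k$, gives the estimate for $V_k^t$.
\end{proof}

For $c\in\Omega$ with $|c|\ge2$, let $J_c$ be the half of $B_c$ nearer to the origin. We denote by $V_{c,k}$ the shifts of the chain of $(J_c,c,\delta_c)$.

\begin{lemma}\label{equiv}
Assume {\rm(H)}.

(i) The kernel $\Lambda(x,y)=(|x|+|y|)^{-1}$ on $\Omega\times\Omega$ satisfies $\|\Lambda\|_X<\infty$.

(ii) Condition {\rm(Q)} holds if and only if there are $C,\varepsilon>0$ such that
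\begin{equation}\label{decay}
\|V_{c,k}\|_X+\|V_{c,k}^t\|_X\le C2^{-(\frac14+\varepsilon)k}\qquad\text{for all }c\text{ and }k .
\end{equation}
\end{lemma}

\begin{proof}
(i) For the chain of $((0,L),0,d)$, the operator $T=-H$ satisfies \eqref{lower} with $\theta=0$, $a=1/(2\pi)$ and $k_0=1$. By Lemma \ref{gain} and \eqref{shifts}, the kernel $(x+y+d)^{-1}$ on $(0,L)^2$ is bounded on $X$, uniformly in $d$ and $L$. Let $d\to0$ and $L\to\infty$, and use the Fatou property. When $\Omega=\R$, the negative half-line is treated in the same way, and for $xy<0$ we have $\Lambda(x,y)=|x-y|^{-1}$.

(ii) If (Q) holds, apply Lemma \ref{gain} to $T=Q_c$ with $\theta=\frac14$. Hypothesis \eqref{lower} follows from \eqref{shifts}.

Conversely, \eqref{decay} and \eqref{shifts} give a uniform bound for $Q=\chi_{J_c}Q_c\chi_{J_c}$. Let $P$ be the kernel $|x-y|^{-1}$ restricted to $(B_c\setminus J_c)\times J_c$. Then $P$ and $P^t$ have norm at most $\pi\|H\|_X$. For $x\in B_c\setminus J_c$, consider the interval $I_j$ of the chain that contains $2c-x$. For $z\in I_j$ we have $\rho_c(z)\approx\rho_c(x)\approx|I_j|$ and $P(x,z)\gtrsim|I_j|^{-1}$. It follows that
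$$
Q_c\lesssim Q+PQ+QP^t+PQP^t,
$$
which proves (Q).
\end{proof}

\section{Partial sums of Hermite and Laguerre expansions}

We first show, in three steps, that the conditions of Theorem \ref{main} are necessary. In the next three propositions we assume that $M=\sup_n\|S_n\|_X<\infty$. Then also $\|D_n\|_X\le M$.

\begin{proposition}\label{necH}
Condition {\rm(H)} holds.
\end{proposition}

\begin{proof}
By Lemma \ref{size}(ii), $u''+\lambda^2u=O(\lambda^{-1/2})$ on compact subsets of $\Omega$. Variation of constants, starting from $x=1$, gives numbers $A_n\approx1$ and $\theta_n\in\R$ such that
\begin{align*}
\lambda^{1/2}u(x)&=A_n\cos(\lambda x+\theta_n)+O(\lambda^{-1}),\\
\lambda^{-1/2}u'(x)&=-A_n\sin(\lambda x+\theta_n)+O(\lambda^{-1}),
\end{align*}
uniformly on compact sets. Pass to a subsequence along which $A_n\to A>0$, and let
$$
T_nf(x)=e^{-i\lambda x}D_n(e^{i\lambda\,\cdot}f)(x).
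$$
Let $f,g\in L^2(\Omega)$ have compact support in $\Omega$. Since $H$ is bounded on $L^2$, formula \eqref{CD} shows that, up to $o(1)$, we may compute $\langle T_nf,g\rangle$ with the kernel
$$
\gamma A^2e^{-i\lambda(x-y)}\Big(\frac{\sin\lambda(x-y)}{x-y}+\eta\,\frac{\sin(\lambda(x+y)+2\theta_n)}{x+y}\Big).
$$
The contribution of the second term tends to zero by the Riemann--Lebesgue lemma. The first term is the kernel of the Fourier multiplier $\pi\gamma A^2\chi_{[-2\lambda,0]}$. As the $T_n$ are contractions of $L^2$, we conclude that
$$
T_nf\to\frac{\pi\gamma A^2}2\,(f-iHf)\quad\text{weakly in }L^2(\Omega),\qquad f\in L^2(\Omega).
$$
If $\|f\|_X\le1$, then $T_nf$ lies in the convex set $\{g\in L^2:\|g\|_X\le M\}$. By the Fatou property this set is closed in $L^2$, hence weakly closed. So it contains the limit, and (H) follows.
\end{proof}

\begin{proposition}\label{necQ}
Condition {\rm(Q)} holds.
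\end{proposition}

\begin{proof}
By Proposition \ref{necH} and Lemma \ref{equiv} it suffices to prove \eqref{decay}. In the Hermite case $D_n(-x,-y)=D_n(x,y)$, so the argument for negative $c$ is the same as for positive $c$. If $c$ stays in a bounded range, the chains have boundedly many intervals, and Lemma \ref{gain} applies with \eqref{lower} vacuous.

Let therefore $c>0$ be large. Choose $n$ with $0\le\lambda_n-c\lesssim1/c$, and let $I_0,\dots,I_N$ be the chain of $(J_c,c,\delta_c)$. Then $J_c\subset[\lambda/4,\lambda]$ and $\rho\approx|I_j|$ on $I_j$. Moreover $I_j\subset[\lambda/4,\lambda-b\delta]$ for $j\ge j_0$, where $j_0$ depends only on $b$.

Let $T$ be the operator with kernel $\sgn u(x)\,D_n(x,y)\,\sgn u'(y)$. Since $D_n$ is symmetric, both $T$ and $T^t$ have norm at most $M$. Suppose that $j-i\ge\max(2,j_0)$, $x\in I_i$ and $y\in I_j$. Then $x>y$, $x-y\approx|I_j|$ and $x\approx y$. By \eqref{CD} in the Hermite case and \eqref{CDL} in the Laguerre case, there are positive constants $C_1,C_2$ such that
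$$
T(x,y)\ge\frac{C_1|u(x)||u'(y)|-C_2|u'(x)||u(y)|}{|I_j|}.
$$
Integrate over $I_i\times I_j$. Use Lemma \ref{size}(iv) for the first term and Lemma \ref{size}(ii) for the second. With new positive constants,
\begin{align*}
\int_{I_i}T\chi_{I_j}\,dx&\ge C_3|I_i|^{3/4}|I_j|^{1/4}-C_4|I_i|^{5/4}|I_j|^{-1/4}\\
&=\big(C_32^{(j-i)/4}-C_42^{-(j-i)/4}\big)|I_i| .
\end{align*}
Thus \eqref{lower} holds with $\theta=\frac14$, $a=C_3/2$ and some $k_0$ independent of $c$. Lemma \ref{gain} gives \eqref{decay}.
\end{proof}

\begin{proposition}\label{necR}
In the Laguerre case, $\sup_{0<r\le1}\|R_r\|_X<\infty$.
\end{proposition}

\begin{proof}
Since $\alpha>-1$, we have
\begin{equation}\label{sum}
\sum_{k=0}^n\lambda_k^{2\beta-1}\approx\sum_{k=0}^n(k+1)^\alpha\approx\lambda_n^{2\beta+1}.
\end{equation}
By Lemma \ref{size}(i), $S_n(x,y)\gtrsim\lambda_n^{2\beta+1}(xy)^\beta$ for $x,y\le a_0/\lambda_n$. If $a_0/\lambda_{n+1}<r\le a_0/\lambda_n$, this gives
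$$
R_r\lesssim\chi_{(0,r)}S_n\chi_{(0,r)}.
$$
For $a_0/\lambda_0<r\le1$ we have $R_r\lesssim S_0$.
\end{proof}

The sufficiency part rests on the following estimate.

\begin{proposition}\label{suff}
Assume {\rm(H)} and {\rm(Q)}, and let
$$
G(x,y)=\frac{\omega(x)\omega(y)}{\lambda+|x|+|y|}.
$$
For all large $n$, the operators $G$, $\omega H\omega^{-1}$ and $\omega^{-1}H\omega$ are bounded on $X$, uniformly in $n$.
\end{proposition}

\begin{proof}
In this proof $c$ ranges over $\{\pm\lambda\}\cap\Omega$. On $B_c$ we have $\tau\approx\rho=\rho_c$. Outside these intervals $\tau=\lambda/2$ and $\omega=2^{1/4}$.

For $x,z\in B_c$ we have $Q_c(x,z)\gtrsim\omega(x)/\lambda$. The kernel $G_0(x,y)=(\lambda+|x|+|y|)^{-1}$ changes only by a bounded factor when one variable moves within $B_c$. Hence
$$
G\lesssim ZG_0Z,\qquad Z=\mathrm{Id}+\sum_cQ_c .
$$
Since $G_0\le\Lambda$, Lemma \ref{equiv}(i) gives the bound for $G$.

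The kernel of $\omega H\omega^{-1}-H$ has modulus $\Psi/\pi$, where
$$
\Psi(x,y)=\frac{|\omega(x)/\omega(y)-1|}{|x-y|}.
$$
We have $|t^{1/4}-1|\le t^{-3/4}(t-1)$ for $t\ge1$, and $|t^{1/4}-1|\le1-t$ for $0<t\le1$. As $\tau$ is $1$-Lipschitz, it follows that
$$
\Psi(x,y)\le\Phi_{1/4}(\tau(x),\tau(y)).
$$
If $x$ and $y$ lie in the same $B_c$, then $\Psi\lesssim Q_c$. If neither lies in any $B_c$, then $\Psi=0$. In the remaining case, one of the points lies in some $B_c$ and the other does not lie in that interval. There are two possibilities.
\begin{itemize}
\item If $|x-y|\ge\lambda/8$, then $|x-y|\gtrsim\lambda+|x|+|y|$. Since $|\omega(x)/\omega(y)-1|\le\omega(x)\omega(y)$, we get $\Psi\lesssim G$.
\item If $|x-y|<\lambda/8$, then $\tau(x),\tau(y)\ge3\lambda/8$. So $\Psi\lesssim1/\lambda\lesssim G$.
\end{itemize}
Altogether $\Psi\lesssim\sum_cQ_c+G$. The right-hand side is symmetric, so it also dominates the kernel of $\omega^{-1}H\omega-H$.
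\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Necessity is contained in Propositions \ref{necH}, \ref{necQ} and \ref{necR}. Assume now (H), (Q) and (R). In the Laguerre case with $\alpha\ge-\frac12$ we have $R_r\le r^{-1}\chi_{(0,r)}\otimes\chi_{(0,r)}$. By Lemma \ref{fejer}(ii), the operators $R_r$, $0<r\le1$, are therefore uniformly bounded for every $\alpha>-1$.

Let $n$ be large. We first consider the part of $S_n$ on $\Omega_n\times\Omega_n$. By Lemma \ref{size}(iii), the functions
$$
m_1=\lambda^{1/2}\omega^{-1}u\,\chi_{\Omega_n},\qquad m_2=\lambda^{-1/2}\omega\,u'\chi_{\Omega_n}
$$
are uniformly bounded. The first term of \eqref{CD}, restricted to $\Omega_n\times\Omega_n$, is the kernel of
$$
\pi\gamma\big(m_1(\omega H\omega^{-1})m_2-m_2(\omega^{-1}H\omega)m_1\big).
$$
This operator is uniformly bounded by Proposition \ref{suff}. The second term of \eqref{CD} occurs only in the Laguerre case, and its modulus is
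$$
\lesssim\frac{\omega(x)+\omega(y)}{x+y}\lesssim\Lambda(x,y)+G(x,y),
$$
because $\omega=2^{1/4}$ on $(0,\lambda/2]$. Finally, Lemma \ref{size}(iii) gives $|u(x)u(y)|\lesssim G(x,y)$. Hence $\chi_{\Omega_n}S_n\chi_{\Omega_n}$ is uniformly bounded on $X$.

In the Laguerre case the region $\min(x,y)<1/\lambda$ remains. If $x,y<2/\lambda$, then Lemma \ref{size}(i) and \eqref{sum} give
$$
|S_n(x,y)|\lesssim R_{2/\lambda}(x,y).
$$
If $x<1/\lambda$ and $y\ge2/\lambda$, then \eqref{CDL} and parts (i) and (iii) of Lemma \ref{size} give
$$
|S_n(x,y)|\lesssim(\lambda x)^\beta\Big(\frac1y+\frac{\omega(y)}{\lambda y^2}+\frac{\omega(y)}{\lambda+y}\Big)\lesssim(\lambda x)^\beta\,\frac{\omega(y)}y .
$$
For $z<1/\lambda$ and such $y$ we have $\omega(y)/y\lesssim(\Lambda+G)(z,y)$. So this part of the kernel is dominated by a constant multiple of $R_{1/\lambda}(\Lambda+G)$. The symmetric part is dominated by a multiple of $(\Lambda+G)R_{1/\lambda}$. This proves the uniform bound for large $n$.

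It remains to bound each $u_k\otimes u_k$. Let $g_1=(1+|x|)^{-1}$. Let $g_2=x^\beta\chi_{(0,1)}$ in the Laguerre case and $g_2=0$ in the Hermite case. Since $g_1\otimes g_1\le\Lambda$ and $X\ne\{0\}$, we have $g_1\in X$ and $\int g_1|f|\lesssim\|f\|_X$. In the Laguerre case $g_2\otimes g_2=R_1$; applying this operator to $g_1$ shows that $g_2\in X$, and then $\int g_2|f|\lesssim\|f\|_X$. As $|u_k|\le C_k(g_1+g_2)$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weights}]
Let $X=L^p(w)$. We check that (H), (Q) and (R) together are equivalent to (c).

If (H) holds, then Lemma \ref{fejer}(ii), applied to a single interval, gives $w\in A_p(\Omega)$. Conversely, $A_p(\R)$ weights satisfy (H) by \cite{HMW}, and the even extension of an $A_p(0,\infty)$ weight belongs to $A_p(\R)$. Next, $\|R_r\|_X$ is the expression under the supremum in \eqref{origin}, so (R) is \eqref{origin}.

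Suppose that $w\in A_p(\Omega)$, and let $I_0,\dots,I_N$ be the chain of $(J_c,c,\delta_c)$. The terms of $V_{c,k}$ act on disjoint intervals and have disjoint ranges. Since $\sigma(I)^{1/p'}\approx|I|\,w(I)^{-1/p}$, we obtain for $k\le N$
\begin{align*}
\|V_{c,k}\|_X&=\max_{k\le j\le N}\frac{w(I_{j-k})^{1/p}\sigma(I_j)^{1/p'}}{|I_j|}\approx\max_{k\le j\le N}\Big(\frac{w(I_{j-k})}{w(I_j)}\Big)^{1/p},\\
\|V_{c,k}^t\|_X&=\max_{k\le j\le N}\frac{w(I_j)^{1/p}\sigma(I_{j-k})^{1/p'}}{|I_j|}\approx2^{-k}\max_{k\le j\le N}\Big(\frac{w(I_j)}{w(I_{j-k})}\Big)^{1/p}.
\end{align*}
The weight is doubling, so $w(I_j)\approx w(B(c,s))$ when $s\approx|I_j|$ and $s\le|c|/2$. Up to bounded factors, the lengths $|I_j|$ run through the range $[\delta_c,|c|/2]$. Hence \eqref{decay} is equivalent to \eqref{index}. By Lemma \ref{equiv} and Theorem \ref{main}, (b) and (c) are equivalent.

The uniform boundedness principle shows that (a) implies (b). Assume (b). The last paragraph of the previous proof shows that $S_n$ is defined on all of $L^p(w)$ and that $g_1,g_2\in L^p(w)$. To prove (a), it suffices to show that the span of the $u_k$ is dense.

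Let $g\in L^{p'}(\sigma)$ annihilate every $u_k$. Since $g(g_1+g_2)$ is integrable, so is $g\,u_0\,e^{|x|}$. In the Hermite case all moments of $gu_0$ vanish. In the Laguerre case all moments of its even extension vanish. In either case the Fourier transform is analytic in a strip and vanishes to infinite order at $0$. Thus $g=0$.
\end{proof}

We close with three consequences.

First, Theorem \ref{weights} recovers the fact that no weight is admissible unless $\frac43<p<4$. For large $c$, divide $B(c,c/4)$ into $m\approx c^{4/3}$ equal intervals. Apply \eqref{index} at each of their centres, with the extreme values of $s$ and $r$. Summing and using doubling, we get
$$
m^{1-\frac{3p}4+\varepsilon}\lesssim1\lesssim m^{1-\frac p4-\varepsilon},
$$
and letting $c\to\infty$ gives the claim.

Second, condition \eqref{index} distinguishes singularities according to their width. Let $\frac43<p<4$, $-1<\mu<p-1$ and $c_m=4^m$, $m\ge1$. Define
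$$
w(x)=\Big(\frac{|x-c_m|}{\ell_m}\Big)^\mu\quad\text{on }B(c_m,\ell_m),\qquad w(x)=1\quad\text{elsewhere}.
$$
For both choices $\ell_m=c_m/4$ and $\ell_m=c_m^{-1/3}$ this is an $A_p(\R)$ weight.
\begin{itemize}
\item If $\ell_m=c_m^{-1/3}$, then $w(B(c,s))\approx s$ throughout the range in \eqref{index}. Hermite series converge in $L^p(w)$ for every such $\mu$.
\item If $\ell_m=c_m/4$, then $w(B(c,s))\approx c_m^{-\mu}s\,(s+|c-c_m|)^\mu$ for $c\approx c_m$ and $s\le c/2$. Hermite series converge in $L^p(w)$ exactly when $\frac p4-1<\mu<\frac{3p}4-1$.
\end{itemize}
In particular, there are $A_2$ weights for which Hermite series fail to converge in $L^2(w)$.

Third, in variable exponent spaces the classical restriction applies only to the exponent at infinity.

\begin{corollary}
Let $p(\cdot)$ be an exponent on $\R$ with $1<\inf p\le\sup p<\infty$, and suppose that
$$
|p(x)-p(y)|\le\frac C{\log(e+1/|x-y|)},\qquad|p(x)-p_\infty|\le\frac C{\log(e+|x|)} .
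$$
The Hermite partial sums are uniformly bounded on $L^{p(\cdot)}(\R)$ if and only if $\frac43<p_\infty<4$.
\end{corollary}

\begin{proof}
Under these hypotheses $H$ is bounded on $X=L^{p(\cdot)}(\R)$; see \cite[Chapter 5]{CF}. Let $g$ be supported in $J_c$ and constant on each interval of its chain. Suppose that $g$ has norm at most $1$ in $X$ or in $L^{p_\infty}$. Then $|g|\lesssim|c|^{1/3}$. Where $|g|\ge1/|c|$ we have $|g|^{p(x)}\approx|g|^{p_\infty}$, and the rest of $J_c$ contributes at most $1$ to either modular. So the two norms are equivalent on such functions, uniformly in $c$.

The shifts take values in these functions. They are unchanged by composition with $E$, which is bounded on both spaces. Hence, for $k\le N$,
$$
\|V_{c,k}\|_X\approx2^{-k/p_\infty},\qquad\|V_{c,k}^t\|_X\approx2^{-k/p_\infty'} .
$$
Since $N\to\infty$ as $|c|\to\infty$, condition \eqref{decay} holds exactly when $p_\infty<4$ and $p_\infty'<4$. Lemma \ref{equiv} and Theorem \ref{main} finish the proof.
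\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} R. Askey and S. Wainger, Mean convergence of expansions in Laguerre and Hermite series, \emph{Amer. J. Math.} 87 (1965), 695--708.

\bibitem{BFRS} J.J. Betancor, J.C. Fari\~na, L. Rodr\'{\i}guez-Mesa and A. Sanabria-Garc\'{\i}a, Higher order Riesz transforms for Laguerre expansions, arXiv preprint, 2008.

\bibitem{BJS} M. Boulsane, P. Jaming and A. Souabni, Mean convergence of prolate spheroidal series and their extensions, arXiv:1804.00851.

\bibitem{Bo} D.W. Boyd, Indices of function spaces and their relationship to interpolation, \emph{Canad. J. Math.} 21 (1969), 1245--1254.

\bibitem{CF} D. Cruz-Uribe and A. Fiorenza, \emph{Variable Lebesgue spaces}, Birkh\"auser, Heidelberg, 2013.

\bibitem{dL} K. de Leeuw, An harmonic analysis for operators. I, \emph{Illinois J. Math.} 19 (1975), 593--606.

\bibitem{GPRV} J.J. Guadalupe, M. P\'erez, F.J. Ruiz and J.L. Varona, Weighted $L^p$-boundedness of Fourier series with respect to generalized Jacobi weights, \emph{Publ. Mat.} 35 (1991), 449--459.

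\bibitem{HMW} R. Hunt, B. Muckenhoupt and R. Wheeden, Weighted norm inequalities for the conjugate function and Hilbert transform, \emph{Trans. Amer. Math. Soc.} 176 (1973), 227--251.

\bibitem{JL} S.W. Jha and D.S. Lubinsky, Necessary and sufficient conditions for mean convergence of orthogonal expansions for Freud weights, \emph{Constr. Approx.} 11 (1995), 331--363.

\bibitem{KST} C.E. Kenig, R.J. Stanton and P.A. Tomas, Divergence of eigenfunction expansions, \emph{J. Funct. Anal.} 46 (1982), 28--44.

\bibitem{Lu} D.S. Lubinsky, A survey of weighted approximation for exponential weights, arXiv:math/0701099.

\bibitem{M1} B. Muckenhoupt, Mean convergence of Hermite and Laguerre series. I, \emph{Trans. Amer. Math. Soc.} 147 (1970), 419--431.

\bibitem{M2} B. Muckenhoupt, Mean convergence of Hermite and Laguerre series. II, \emph{Trans. Amer. Math. Soc.} 147 (1970), 433--460.

\bibitem{MS} V. Musil and S. Spektor, Increasingly global convergence of Hermite series, arXiv:2405.15917.

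\bibitem{Po} H. Pollard, The mean convergence of orthogonal series. II, \emph{Trans. Amer. Math. Soc.} 63 (1948), 355--367.

\bibitem{SST} H. Sharma, A. Sikora and S. Thangavelu, Bochner--Riesz means for Laguerre expansions, arXiv:2611.01221.

\bibitem{St} E.M. Stein, Note on singular integrals, \emph{Proc. Amer. Math. Soc.} 8 (1957), 250--254.

\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal polynomials}, 4th ed., Amer. Math. Soc., Providence, R.I., 1975.

\end{thebibliography}

\end{document}
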